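\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Ex-Post Equilibria in Constant-Sum Games:\\[4pt] A One-Deviation Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Why does rich correlation between two adversaries' signals make the payoff of their contest predictable? Kartik, Squintani, and Tinn show that when payoffs are constant sum and do not depend on types, completeness of the type distribution makes identifiable equilibria ex post. This note proves their theorem, in full generality, from one deviation: a player draws an action from his own ex-ante action distribution, keeps it if it looks profitable given his type, and otherwise draws again. The deviation replaces the type-by-type analysis of equilibrium payoffs in earlier proofs. It also yields an error bound for approximate equilibria.
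\end{abstract}

\section{Introduction}\label{sec:intro}

Voters, judges, and managers often rely on two informed parties who care only about defeating each other. Whatever rule the decision maker follows, those parties play a constant-sum game in which their information has no direct bearing on their payoffs. Can the result of the game nevertheless reflect what they know?

\citet[Theorem 1]{KST}, hereafter KST, give a general negative answer. If the distribution of types is boundedly complete and one player's strategy is ``identifiable,'' as every pure strategy is, then the realized equilibrium payoff is almost surely constant. Their bound on voter welfare in Downsian elections is a consequence.

KST begin with a lemma about interim payoffs. They observe that a player's ex-ante action distribution guarantees him his equilibrium payoff. From this they deduce that all his types earn that payoff, then that each type's belief is a minimax strategy for the opponent, and then that each type earns the same payoff from every on-path action. Completeness and identifiability finish the argument.

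\autoref{sec:games} keeps the opening observation and replaces the three deductions with one deviation. Normalize the equilibrium payoff to zero. A random draw from one's own ex-ante action distribution is then worth at least zero against anything. A player can therefore inspect one such draw at no risk, keeping it if he expects it to earn a positive amount and replacing it with a second draw if not. This earns at least the positive part of the first draw's expected payoff, and hence at least half its absolute value on average. In equilibrium, that amount must be zero. The proof never needs to know what any particular type earns in equilibrium.

The simplification concerns this strategic half of the argument; the remaining half follows KST. \autoref{sec:discussion} makes the comparison precise, extends the proof to approximate equilibria, and shows that its last step cannot be dropped.

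\paragraph{Related Literature.}
The theorem is due to KST, and theirs is the only earlier proof I know of that covers general type spaces, action spaces, and mixed strategies. Its strategic content has roots in work on correlated equilibria of finite zero-sum games. \citet{Rosenthal} shows that such equilibria pay the value, \citet{Forges} that the beliefs they induce are minimax strategies, and \citet[Proposition 3.8]{Viossat} that constraints against deviating to on-path actions bind. The guarantee property of the marginals, which is inequality \eqref{e:guarantee} below, is folklore; see \citet{MacQueen}.

Two papers obtain the theorem's conclusion for direct mechanisms, under the rank condition of \citet{CM}. \citet[Theorem 1 and Proposition 3]{vDL} study bargaining with finitely many types and build on Forges's observation. \citet[Lemma 1 and Proposition 1]{KNPW} study a principal facing two opposed agents. They build on Viossat's result and extend the analysis to infinite signal spaces.\footnote{My comparison with these two papers rests on the arguments in their main texts; I have not examined their appendices.}

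The closest technique appears in KST's Supplementary Appendix, in Step 3 of the proof of robustness to mixed motives. Working with reports of types, they average both players' incentive constraints over independently drawn reports, find that the constraints bind, and apply completeness once for each player. I borrow the use of an independent draw. The option to reject a draw is familiar from search theory, but I have not seen it used for this problem.

\section{Constant-Sum Games with Type-Independent Payoffs}\label{sec:games}

\paragraph{Setting.}
The model is that of KST. Player $i\in\{A,B\}$ observes a type $s_i\in S_i$ and chooses an action $x_i\in X_i$; all four spaces are standard Borel. The pair of types has distribution $F$, with marginals $F_A$ and $F_B$ and regular conditional distributions $F(\cdot\mid s_i)$. It is assumed that $F$ is absolutely continuous with respect to $F_A\otimes F_B$. Player $A$'s payoff is a bounded measurable function $u_A:X_A\times X_B\to\Reals$, and $B$'s is $u_B=-u_A$.

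A strategy $\sigma_i$ is a probability kernel from $S_i$ to $X_i$. Given a profile $\sigma=(\sigma_A,\sigma_B)$, regard $(s_A,s_B,x_A,x_B)$ as a random vector with distribution
\[
F(\dd s_A,\dd s_B)\,\sigma_A(\dd x_A\mid s_A)\,\sigma_B(\dd x_B\mid s_B),
\]
and let $U_i:=\E[u_i(x_A,x_B)]$. The profile is an \emph{equilibrium} if almost every type of each player best responds. Integrating over types, neither player can then raise his ex-ante payoff by changing his strategy. This is the only property of equilibrium used below.

\paragraph{Identifiability conditions.}
There are two hypotheses, one on types and one on strategies.\footnote{KST phrase the conclusion of each as holding with conditional probability one for almost every type. That is the same as holding almost surely (a.s.).}

\begin{condition}\label{c:complete}
For each player $i$ and each bounded measurable $g:S_{-i}\to\Reals$,
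\[
\E[g(s_{-i})\mid s_i]=0 \text{ a.s.}\quad\implies\quad g(s_{-i})=0\text{ a.s.}
\]
\end{condition}

\begin{definition}\label{d:identifiable}
Strategy $\sigma_i$ is \emph{identifiable} if for each bounded measurable $g:X_i\to\Reals$,
\[
\E[g(x_i)\mid s_i]=0 \text{ a.s.}\quad\implies\quad g(x_i)=0\text{ a.s.}
\]
An equilibrium is identifiable if at least one of its two strategies is.
\end{definition}

\paragraph{The result.}
An equilibrium is \emph{ex post} if $u_i(x_A,x_B)=U_i$ a.s.\ for both players.\footnote{KST's definition refers to the payoff shared by all equilibria, which is $U_i$. The proof does not need this fact, but it is quick to check. Take equilibria $\sigma$ and $\sigma'$, and let $\mu$ be the distribution of $x_A$ in the first and $\nu'$ that of $x_B$ in the second. Deviations to fixed actions, by $B$ in $\sigma$ and by $A$ in $\sigma'$, give $U_A\le\int u_A\,\dd(\mu\otimes\nu')\le U_A'$. Now exchange $\sigma$ and $\sigma'$.}

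\begin{theorem}[Kartik, Squintani, and Tinn]\label{t:main}
Under Condition \ref{c:complete}, identifiable equilibria are ex post.
\end{theorem}

\begin{proof}
Label the players so that $\sigma_B$ is identifiable. Measure $A$'s payoff by $u:=u_A-U_A$, so that he expects zero in equilibrium, and let $\mu$ be the distribution of $x_A$. Since $B$ cannot gain by playing a fixed action,
\begin{equation}\label{e:guarantee}
\int u(x,y)\,\mu(\dd x)\ge 0\qquad\text{for every }y\in X_B.
\end{equation}
Denote what action $x$ earns against type $s_B$, and what type $s_A$ expects it to earn, by
\[
g_x(s_B):=\int u(x,y)\,\sigma_B(\dd y\mid s_B)
\qquad\text{and}\qquad
h_x(s_A):=\int g_x(s_B)\,F(\dd s_B\mid s_A).
\]
Draw $z$ from $\mu$, independently of everything else, and put $H:=h_z(s_A)$.

Let $A$ deviate by \emph{playing $z$ if $H>0$, and a fresh draw from $\mu$ otherwise}. By \eqref{e:guarantee}, a draw from $\mu$ is worth at least zero to every type. So $\E[H]\ge0$, and the deviation earns at least $\E[\max\{H,0\}]$.\footnote{In symbols, with $G_s:=\{x:h_x(s)>0\}$, type $s$ plays $\mu(\,\cdot\cap G_s)+(1-\mu(G_s))\mu$. This is a kernel because $h_x(s)$ is jointly measurable. It earns $\int\max\{h_x(s),0\}\,\mu(\dd x)+(1-\mu(G_s))\int h_x(s)\,\mu(\dd x)$, and the last integral is nonnegative by \eqref{e:guarantee} and Fubini's theorem.} As the deviation is not profitable,
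\begin{equation}\label{e:key}
0\;\ge\;\E[\max\{H,0\}]\;=\;\tfrac12\E\abs{H}+\tfrac12\E[H]\;\ge\;\tfrac12\E\abs{H}.
\end{equation}

By Fubini's theorem, $\mu$-almost every $x$ therefore has $h_x(s_A)=0$ a.s. For each such $x$, Condition \ref{c:complete} gives $g_x(s_B)=0$ a.s., and identifiability then gives $u(x,x_B)=0$ a.s. Hence $\E\abs{u(z,x_B)}=0$. This expectation is the integral under $F_A\otimes F_B$ of the nonnegative function
\[
q(s_A,s_B):=\iint\abs{u(x,y)}\,\sigma_A(\dd x\mid s_A)\,\sigma_B(\dd y\mid s_B).
\]
By absolute continuity, $q$ also integrates to zero under $F$. That is, $\E\abs{u(x_A,x_B)}=0$, so $u_A=U_A$ and $u_B=U_B$ a.s.
\end{proof}

The equality $\E\abs{u(z,x_B)}=0$ also delivers the stronger property that KST note: the payoff is a.s.\ constant even when the two actions are drawn independently from their equilibrium distributions.

\section{Discussion}\label{sec:discussion}

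\paragraph{Comparison with the Original Proof.}
Both proofs start from \eqref{e:guarantee}, and both arrive at $H=0$, which is the conclusion of KST's Lemma 1 for player $A$. They differ in between. KST first determine each type's equilibrium payoff. They then return to each type's optimality to bound the payoff of every action from above, and to \eqref{e:guarantee} to show that the bound is attained on path. Here a single ex-ante comparison, \eqref{e:key}, gives $H=0$ directly. Interim equilibrium payoffs and the minimax property of beliefs do not appear, and $A$'s optimality is tested against just one alternative strategy. Since \eqref{e:key} uses neither Condition \ref{c:complete} nor identifiability, and applies to either player, it also reproves that lemma in full.

The proof's last paragraph is KST's argument in shorter form. Its function $q$ is a variant of one they use to transfer absolute continuity from types to actions.

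\paragraph{Approximate Equilibria.}
Inequality \eqref{e:key} bounds $\E\abs{H}$ by twice the payoff from a deviation, so it remains informative when incentives hold only approximately. Call $\sigma$ an \emph{$\varepsilon$-equilibrium} if neither player can raise his ex-ante payoff by more than $\varepsilon$.

\begin{proposition}\label{p:approx}
Suppose the type spaces are finite and Condition \ref{c:complete} holds. There is a constant $C$, depending only on $F$, such that every $\varepsilon$-equilibrium in which at least one strategy is pure satisfies
\[
\E\abs{u_A(x_A,x_B)-U_A}\le C\varepsilon .
\]
\end{proposition}

The proof is in Appendix \ref{app:approx}. The constant does not depend on the action spaces or the payoff function. In an election, it therefore applies uniformly over the voter's strategies.

\paragraph{Absolute Continuity.}
KST show by example that completeness and identifiability are both needed. So is absolute continuity, which the proof invokes only at the end.

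\begin{example}\label{eg:singular}
Let all type and action spaces be the circle $\Reals/\mathbb{Z}$, and fix an irrational $\alpha$. Type $s_A$ is uniform, and a fair coin sets $s_B=s_A$ or $s_B=s_A+\alpha$. This distribution is singular with respect to the product of its marginals. It satisfies Condition \ref{c:complete}: if $g(s)+g(s\pm\alpha)=0$ almost everywhere, then the Fourier coefficients of $g$ satisfy $(1+e^{\pm2\pi\mathrm{i}k\alpha})\hat g(k)=0$ for every integer $k$, and the first factor never vanishes.

Define $c(n\alpha):=(-1)^n$ for $n\in\mathbb{Z}$, and $c:=0$ elsewhere, so that $c(t)+c(t+\alpha)=0$ for every $t$. Let $u_A(x,y):=c(y-x)$, and let each player's action be his type. If type $s$ of $A$ plays any action $x$, he expects $\tfrac12[c(s-x)+c(s-x+\alpha)]=0$. If type $s$ of $B$ plays any action $y$, he expects $-\tfrac12[c(y-s)+c(y-s+\alpha)]=0$. The profile is thus a pure, and hence identifiable, equilibrium. Yet $A$'s realized payoff is $1$ or $-1$ with equal probability.
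\end{example}

\section{Conclusion}

The ex-post theorem follows from letting one player reject a random draw of his own action. That option carries no risk in a constant-sum game, and it is strictly valuable unless the player expects the equilibrium payoff from almost every draw. Completeness and identifiability turn this statement about expected payoffs into one about realized payoffs.

\appendix

\section{Proof of Proposition \ref{p:approx}}\label{app:approx}

Discard types of probability zero, and label the players so that $\sigma_B$ is pure. Put $u:=u_A-U_A+\varepsilon$, and define $\mu$, $z$, $g_x$, $h_x$, $H$, and $q$ as in the proof of \autoref{t:main}. Since $B$ gains at most $\varepsilon$ from a fixed action, \eqref{e:guarantee} holds. Measured by $u$, no deviation earns $A$ more than $2\varepsilon$. So \eqref{e:key} holds with $2\varepsilon$ on its left side, and $\E\abs{H}\le4\varepsilon$.

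By Condition \ref{c:complete}, the map $g\mapsto\E\bigl|\E[g(s_B)\mid s_A]\bigr|$ is a norm on the finite-dimensional space $\Reals^{S_B}$. Hence there is a $\kappa$, depending only on $F$, with
\[
\E\abs{g(s_B)}\le\kappa\,\E\bigl|\E[g(s_B)\mid s_A]\bigr|\qquad\text{for all }g.
\]
Because $\sigma_B$ is pure, $g_x(s_B)=u(x,x_B)$ a.s. Applying the inequality to $g_x$ and integrating over $x$ under $\mu$ gives $\E\abs{u(z,x_B)}\le4\kappa\varepsilon$. Let $L$ be the largest value of the density of $F$ with respect to $F_A\otimes F_B$. Then
\[
\E\abs{u(x_A,x_B)}=\int q\,\dd F\le L\int q\,\dd(F_A\otimes F_B)=L\,\E\abs{u(z,x_B)}\le4\kappa L\varepsilon .
\]
The claim follows with $C=4\kappa L+1$, where $\kappa$ is chosen large enough to serve for both labelings of the players. \qed

\end{document}
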